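\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\kd}{\hat k}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\smod}{s_{\rm mod}}

\begin{document}

\title{Instability at all wavenumbers of two pairs of counter-propagating waves in two-component media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small plane waves of two coupled Sine-Gordon equations with unequal acoustic velocities are considered. They consist of up to four waves with a common wavenumber, and include the solutions that exchange energy between the two components. Their stability has previously been analysed for long modulations, by means of formal amplitude equations. Working with the full equations, we determine the leading-order maximal growth rate over disturbances of every wavenumber, in terms of finitely many explicit matrices. We evaluate the eighth-order dispersion relation for four waves, and show that modulational stability is generically confined to one family with equal amplitudes. Even this family is destabilised by resonances far from the carrier wavenumber. For almost all parameter values, every plane wave is linearly and nonlinearly unstable, with a growth rate at least a fixed multiple of its squared amplitude. One such resonance matches the wavenumber and growth rate of a dominant instability that Griffiths, Grimshaw and Khusnutdinova observed numerically and left unexplained.
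\end{abstract}

\section{Introduction}

Uniform wavetrains in fluids, plasmas and optical fibres are often unstable, and the rate at which disturbances grow decides for how long they can be observed. For a single wave of small amplitude $\eps$, the usual test is a sign condition in the nonlinear Schr\"odinger (NLS) equation, which detects modulational instability \cite{BF,Z}. Nonlinear versions of this instability have been proved for travelling waves of several dispersive models \cite{JLL} and of the water-wave equations \cite{CS}.

When several waves are present, one uses coupled amplitude equations instead. Following the method of \cite{KSM}, Pierce and Wayne \cite{PW} justified the non-locally coupled NLS equations for two counter-propagating Sine-Gordon waves over times of $O(\eps^{-2})$. Error estimates for resonantly interacting pulses are given in \cite{GMS}. These results concern data whose spectrum is concentrated near the carrier waves.

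Disturbances far from the carriers can also grow, through resonant quartets \cite{Ph,Z}. Formal theories of this kind exist for standing and short-crested water waves \cite{Ok,Bad}. For oscillations with a single phase in quadratic hyperbolic systems, including coupled Klein--Gordon systems, Lu and Texier \cite{LT} proved an instability criterion by a reduction to pairs of resonant modes, extending \cite{JMR}. Unstable quasi-periodic solutions of coupled NLS equations on a fixed circle are constructed in \cite{GV}.

Here we consider the coupled Sine-Gordon equations
\begin{equation}
u_{tt}-u_{xx}=-\delta^2\sin(u-w),\qquad w_{tt}-c^2w_{xx}=\sin(u-w), \label{sg}
\end{equation}
with $c,\delta>0$ and $c\neq1$. (For $c=1$ they decouple into a Sine-Gordon equation and a wave equation.) The dispersion relation has two branches $\omega_{1,2}$, and the beating of waves from the two branches carries energy back and forth between $u$ and $w$ \cite{KP}. Griffiths, Grimshaw and Khusnutdinova studied the modulational instability of such solutions, for two waves in \cite{GGK0} and for four waves in \cite{GGK}; see also the review \cite{Kh}. They showed formally that four-wave solutions may be unstable, and suggested that they can also be stable when their constituent waves are not. They did not evaluate the eighth-order dispersion relation for four waves. In some of their simulations the strongest instability was a short-wavelength one which none of their models predicted.

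Our aim is to solve this stability problem to leading order for the full system (\ref{sg}), with no restriction on the disturbance wavenumber. Under a non-resonance condition on the carriers, we prove that the linearised flow grows at the rate $(s_*+o(1))\eps^2$, where $s_*$ is defined by finitely many explicit matrices (Theorem~\ref{t:rate}). We classify the modulationally stable four-wave solutions (Theorem~\ref{t:mod}). The main conclusion is that, for almost every $c$, $\delta$ and carrier wavenumber $k$, \emph{no plane wave is stable}: $s_*$ is at least a fixed multiple of the largest wave intensity (Theorem~\ref{t:all}). The same number $s_*$ gives the time in which a small disturbance can take a fixed fraction of the energy (Theorem~\ref{t:nl}). The grouping of modes by a resonance graph is borrowed from normal form theory (e.g.\ \cite{PP}), and the passage from linear to nonlinear growth follows Guo and Strauss \cite{GS}.

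Section~\ref{s:exchange} describes the energy exchange solutions. In Section~\ref{s:models} we derive and justify the reduced models for disturbances. Sections~\ref{s:mod} and~\ref{s:short} treat modulational and short-wavelength instabilities, the latter ending with the unexplained instability of \cite{GGK}. Nonlinear growth is treated in Section~\ref{s:nl}, and Section~\ref{s:conclu} contains concluding remarks.

\section{Energy exchange}\label{s:exchange}

\subsection{Linear solutions}

Put $q=(u/\delta,w)^T$, $\bfe=(\delta,-1)^T$, $\Lambda={\rm diag}(1,c^2)$ and $\varphi=\bfe\cdot q=u-w$. Then (\ref{sg}) reads
\[
q_{tt}-\Lambda q_{xx}+\bfe\,\varphi=\bfe\,N(\varphi),\qquad N(\varphi)=\varphi-\sin\varphi .
\]
At wavenumber $p$, the matrix $M(p)=p^2\Lambda+\bfe\bfe^T$ has simple eigenvalues $\omega_1^2<\omega_2^2$, and unit eigenvectors $n_{1,2}$ which are analytic in $p^2$. We take $\omega_j\ge0$. The dispersion curve $\Gamma$ is
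\begin{equation}
(\omega^2-p^2-\delta^2)(\omega^2-c^2p^2-1)=\delta^2 , \label{disp}
\end{equation}
which in the variables $(p^2,\omega^2)$ is a non-degenerate hyperbola through the origin. Let $g_j=\bfe\cdot n_j$, so that $\omega_j^2=p^2\,n_j\cdot\Lambda n_j+g_j^2$, and let $\rho_j=g_j^2/2\omega_j$. Taking residues of $\bfe\cdot(\omega^2-M)^{-1}\bfe$, and differentiating the eigenvalues, gives
\begin{equation}
g_j^2=\frac{|(1+\delta^2)\omega_j^2-(1+c^2\delta^2)p^2|}{\omega_2^2-\omega_1^2},\qquad
\omega_j'=\frac{\omega_j^2-g_j^2}{p\,\omega_j}. \label{g}
\end{equation}
Thus $\omega_j'>0$ for $p>0$. Since no eigenvector of $\Lambda$ is orthogonal to $\bfe$, the only zero of $g_j$ is $g_1(0)=0$, and $g_1=O(p^2)$ there. Also $\omega_2''>0$, because at each $p_*$ the function $\omega_2$ is touched from below by $(p^2\,n\cdot\Lambda n+(\bfe\cdot n)^2)^{1/2}$, with $n=n_2(p_*)$.

As $\omega_1\omega_2=|p|(c^2p^2+1+c^2\delta^2)^{1/2}$, the curve $\Gamma$ consists of four analytic branches, $\pm{\rm sgn}(p)\,\omega_1(p)$ and $\pm\omega_2(p)$. They have the following property.
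\begin{itemize}
\item[(B)] No non-zero translation carries a branch onto a branch.
\end{itemize}
Indeed, their slopes have the distinct limits $\pm1,\pm c$ as $p\to+\infty$, so a branch could only be carried onto itself. Its slope would then be periodic, hence constant, which (\ref{disp}) excludes.

A \emph{mode} $P=(p_P,\omega_P)$ is a point on one of these branches, so that the origin carries two modes. We attach to it the corresponding $n_P$ and $g_P$, and the signed quantities $h_P=g_P/2\omega_P$ and $\rho_P=g_Ph_P$, both zero at the origin. Along each branch $g$ and $h$ are bounded and uniformly continuous, and $h\to0$ at infinity. For a periodic solution with Fourier coefficients $\hat q$, set $y_P=\eps^{-1}n_P\cdot(\omega_P\hat q+i\hat q_t)(p_P)$. In terms of the slow time $T=\eps^2t$, system (\ref{sg}) becomes exactly
\begin{equation}
\frac{dy_P}{dT}=-\frac{i\omega_P}{\eps^2}\,y_P+\frac{ig_P}{\eps^3}\,\widehat{N(\varphi)}(p_P),\qquad
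\hat\varphi(p)=\eps\sum_{p_P=p}h_Py_P . \label{y}
\end{equation}
Real solutions satisfy $y_{-P}=-y_P^*$. We use the norms $\|y\|=\sum|y_P|$ and $\|y\|_2=(\sum|y_P|^2)^{1/2}$. The quadratic part of the mean energy is $\frac14\delta^2\eps^2\|y\|_2^2$. Absolutely convergent Fourier series form an algebra. Hence the nonlinear term in (\ref{y}) is Lipschitz on $\|\cdot\|$-bounded sets, uniformly in $\eps\le1$ and in the period, and solutions exist for as long as $\|y\|$ stays bounded.

\subsection{Nonlinear solutions}

Fix $k>0$. From now on $\omega_j$, $\rho_j$, $v_j=\omega_j'$ and $\omega_j''$ are evaluated at $k$ unless an argument is shown. The four waves are
\[
K_a=(k,\omega_1),\quad K_b=(-k,\omega_1),\quad K_c=(k,\omega_2),\quad K_d=(-k,\omega_2),
\]
and $K_a+K_d=K_b+K_c$. A subscript $l\in\{a,b,c,d\}$ refers to the mode $K_l$. The eight modes $\pm K_l$ form the set $\cK$ of \emph{carriers}. We assume throughout:
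\begin{itemize}
\item[(H)] $\omega_2/\omega_1$ is irrational, and no sum of three carriers with wavenumber $3k$ lies on $\Gamma$.
\end{itemize}
This holds for almost all parameters (Section~\ref{s:generic}). Under (H), any three of the $K_l$ form a basis of the group $G$ generated by $\cK$, and a sum of three carriers lies on $\Gamma$ only if it is a carrier.

Put $\varphi=\eps\sum_{K\in\cK}A_K(T)\ex^{i(p_Kx-\omega_Kt)}$, with $A_{-K}=A_K^*$, and keep the resonant cubic terms in (\ref{y}). This gives
\begin{equation}
\frac{dA_K}{dT}=\frac{i\rho_K}{6}\sum_{K_1+K_2+K_3=K}A_{K_1}A_{K_2}A_{K_3}. \label{amp}
\end{equation}
For example, $dA_a/dT=i\rho_1[(W_0-\frac12I_a)A_a+A_bA_cA_d^*]$, where $I_l=|A_l|^2$ and $W_0=\sum_lI_l$. Up to constant factors, $A_a,A_b,A_c,A_d$ are the amplitudes $A,B^*,C,D^*$ of \cite{GGK}.

A \emph{plane wave} is a non-zero solution $A_K\ex^{i\Omega(K)T}$ of (\ref{amp}), with constant $A_K$ and an additive function $\Omega:G\to\mathbb R$. For each wave that is present,
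\begin{equation}
\Omega_l=\Omega(K_l)=\rho_l\Big(W_0-\frac{I_l}{2}+\frac{\Phi}{I_l}\Big),\qquad \Phi=A_aA_b^*A_c^*A_d . \label{Om}
\end{equation}
Either at most two waves are present, with arbitrary amplitudes, or all four are, with $\Phi$ real and $\Omega_a+\Omega_d=\Omega_b+\Omega_c$. In the first case we fix any additive extension of $\Omega$. The four-wave exchange solution of \cite{GGK} starts from rest with $u=U\cos kx$ and $w=0$. It is the plane wave with $\eps=U$ and
\begin{equation}
A_a=A_b=\frac{\omega_2^2-k^2-1-\delta^2}{4(\omega_2^2-\omega_1^2)},\qquad A_c=A_d=\frac14-A_a, \label{exch}
\end{equation}
as one sees from the initial values of $\varphi$ and $\varphi_{tt}$ in the linear problem.

Fix a plane wave. Constants $C$ may depend on it and may change from line to line. Its phase shifts are labelled by the characters $\chi$ of $G$, that is, the homomorphisms into the unit circle. Let $y^\chi_K=\chi(K)A_K/h_K$, with $y^\chi_P=0$ off $\cK$, and let $\cT$ be the torus of all the $y^\chi$. The approximate solution starting at $y^\chi$ is $y^{\chi\chi_T}$, where $\chi_T(\Pi)=\ex^{-i\omega_\Pi t+i\Omega(\Pi)T}$ for $\Pi=(p_\Pi,\omega_\Pi)\in G$.

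By (H) and (\ref{amp}), its residual in (\ref{y}) is $O(\eps^2)$, apart from finitely many terms proportional to $\ex^{-i\omega t+i\Omega T}$ in modes with $\omega_P\ne\omega$. Each of these is removed by a correction with denominator $\eps^{-2}(\omega_P-\omega)+\Omega$, which is $O(\eps^2)$. The linear part of (\ref{y}) preserves $\|\cdot\|$, so Gronwall's inequality gives the following estimate, as in \cite{KSM}.

\begin{lemma}\label{l:base}
If a solution of (\ref{y}) has $\|y(0)-y^\chi\|\le\mu$, then $\|y(T)-y^{\chi\chi_T}\|\le C(\mu+\eps^2)\ex^{CT}$ for as long as the right-hand side is at most $1$.
\end{lemma}

We call an exact real solution of period $2\pi/k$ a \emph{$\mu$-background} on $[0,T_0]$ if it stays within distance $\mu$ of $\cT$ there. Any $T_0\le\infty$ is allowed. By Lemma~\ref{l:base}, the solution with plane-wave initial data is a $\mu$-background at least up to $T_0=C^{-1}\log(\mu/C\eps^2)$.

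\section{Models for disturbances of arbitrary wavenumber}\label{s:models}

\subsection{Resonant clusters}

Linearising (\ref{y}) about a background replaces the nonlinearity by multiplication by $\eps^{-2}(1-\cos\varphi)$. To leading order this coefficient is a sum of waves $\Pi\in\cK+\cK$, with amplitudes
\[
W_\Pi=\frac12\sum_{K+K'=\Pi}A_KA_{K'}=W_{-\Pi}^* .
\]
We set $W_\Pi=0$ for other $\Pi$. Say that modes $P$ and $Q$ are \emph{linked} if $P-Q\in\cK+\cK$, and call the connected components of this relation \emph{clusters}. By (H), $\cK$ is a cluster. For fixed $\Pi\ne0$ and a fixed pair of branches, the links are the zeros of a real-analytic algebraic function of $p$, which by (B) is not identically zero. Hence all clusters are finite, and all but finitely many are single modes.

Let $f_P(\kd)$ be the change in frequency along the branch of $P$ when its wavenumber is increased by $\kd$. A \emph{block of order} $r\ge1$ is a maximal subset of a cluster on which the functions $f_P$ agree up to $O(\kd^r)$. The blocks of order one are the clusters, and those of order two collect modes with equal group velocity. By (B), distinct modes have distinct $f_P$, so there is an order $r_0$ at which every block is a single mode.

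In each block $\cB$ of order $r$ choose a reference mode $P_0$. For $\lambda\in\mathbb R$ and $P,Q\in\cB$, define
\begin{equation}
\sL_\cB(\lambda)_{PQ}=g_PW_{P-Q}h_Q-\delta_{PQ}\Big[\Omega(P-P_0)+\frac{\lambda^r}{r!}(f_P-f_{P_0})^{(r)}(0)\Big]. \label{L}
\end{equation}
A change of $P_0$ adds a real multiple of the identity. Let $s_\cB(\lambda)$ be the largest real part of an eigenvalue of $i\sL_\cB(\lambda)$, which is zero for a single mode, and put
\begin{equation}
s_*=\max_{\cB}\ \sup_{\lambda\in\mathbb R}\ s_\cB(\lambda)\ \ge0 . \label{sstar}
\end{equation}
The maximum is over blocks of all orders, of which only finitely many have more than one mode.

The Hermitian part of $i\sL_\cB(\lambda)$ does not depend on $\lambda$. Hence $s_*$ is finite, and the strictly triangular part of a Schur form of $i\sL_\cB(\lambda)$ is bounded uniformly in $\lambda$. The Duhamel expansion in this part terminates (cf.\ \cite{VL}). So there are constants $C_0$ and $n_0$ such that, for all $\cB$ and $\lambda$, and in either norm,
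\begin{equation}
\|\ex^{i\sL_\cB(\lambda)T}\|\le C_0(1+T)^{n_0}\ex^{s_*T},\qquad T\ge0. \label{schur}
\end{equation}

\subsection{The reduced equations}

The linearised equations couple only wavenumbers differing by multiples of $k$. Let $S_\xi(T,T')$ be their solution operator on the modes with wavenumbers in $\xi+k\mathbb Z$. Operator bounds in this section hold for both $\|\cdot\|$ and $\|\cdot\|_2$.

Fix $\xi$ and a slow time $L$, and consider $S_{\xi+\kd}$ along a sequence on which $\eps,\mu,\kd\to0$. Suppose that for some $r\le r_0$
\begin{equation}
|\kd|^j/\eps^2\to\infty\quad(1\le j<r),\qquad\mbox{and}\qquad \kd\,\eps^{-2/r}\to\lambda\in\mathbb R\quad\mbox{if }r<r_0 . \label{scale}
\end{equation}
Every sequence has a subsequence of this kind. To see this, arrange that each $\kd\eps^{-2/j}$, $j<r_0$, converges in $[-\infty,\infty]$, and let $r$ be the first $j$ with a finite limit, or $r_0$ if there is none.

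Label the components $z_P$ of a disturbance by the modes over $\xi+k\mathbb Z$. On a window $T'\le T\le T'+L$, choose $\chi$ with $\|y(T')-y^\chi\|\le\mu$, and write $\tilde\chi=\chi\chi_{T-T'}$. Then
\[
\frac{dz_P}{dT}=-\frac{i}{\eps^2}\big(\omega_P+f_P(\kd)\big)z_P
+i\sum_{Q,\Pi:\ p_Q+p_\Pi=p_P}g_PW_\Pi\,\tilde\chi(\Pi)\,h_Qz_Q+({\cal R}z)_P .
\]
Here $\|{\cal R}\|\to0$, by Lemma~\ref{l:base} and the uniform continuity of $g$ and $h$. With $P_0$ the reference mode of the block of order $r$ containing $P$, make the isometric substitution
\begin{equation}
z_P=\ex^{-i(\omega_{P_0}+f_{P_0}(\kd))t}\,\tilde\chi(P-P_0)\,\zeta_P , \label{frame}
\end{equation}
and write the result as $d\zeta/dT=B(T)\zeta$. The first term becomes
\[
-i\big[\Omega(P-P_0)+\eps^{-2}(f_P-f_{P_0})(\kd)\big]\zeta_P .
\]
This vanishes for all but finitely many $P$, and by (\ref{scale}) its bracket tends to the bracket in (\ref{L}). In the sum, $\tilde\chi(\Pi)$ is replaced by a unimodular factor which rotates in $T$ at the constant rate
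\[
\eps^{-2}\big[\omega_P-\omega_Q-\omega_\Pi+(f_{P_0}-f_{Q_0})(\kd)\big]+O(1).
\]
There are three cases.
\begin{enumerate}
\item If $\Pi\ne P-Q$, the bracket has a non-zero limit, so the rate tends to infinity in modulus.
\item If $\Pi=P-Q$ and $P,Q$ lie in different blocks, then $f_{P_0}-f_{Q_0}$ vanishes to some exact order $j<r$. By (\ref{scale}) the rate again tends to infinity in modulus.
\item If $\Pi=P-Q$ and $P,Q$ lie in the same block, the factor is identically $1$.
\end{enumerate}
Let $\sL$ be the direct sum of the $\sL_\cB(\lambda)$ over the blocks of order $r$ lying over $\xi+k\mathbb Z$. Both $B$ and $\sL$ are uniformly bounded. Each row and column of the sum has boundedly many terms, and $h_Q\to0$ at infinity. So, up to an arbitrarily small error in operator norm, only finitely many terms need be considered. Therefore $F(T)=\int_{T'}^T(B-i\sL)\,dT$ tends to zero in operator norm, uniformly on the window. Now $V=(1+F)\ex^{i\sL(T-T')}$ satisfies
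\[
\frac{dV}{dT}=BV+(iF\sL-BF)\,\ex^{i\sL(T-T')},\qquad V(T')=1,
\]
and Duhamel's formula gives the following result.

\begin{lemma}\label{l:conv}
Under (\ref{scale}), and in the variables (\ref{frame}), $S_{\xi+\kd}(T,T')-\ex^{i\sL(T-T')}$ tends to zero in operator norm. The convergence is uniform over all $\mu$-backgrounds and all $T',T\in[0,T_0]$ with $0\le T-T'\le L$.
\end{lemma}

\subsection{The maximal growth rate}\label{s:rate}

We first bound the growth from above. Given $\eta>0$, choose $L$ with $C_0(1+L)^{n_0}<\ex^{\eta L}$. If $\eps$ and $\mu$ are small enough, then
\[
\|S_\xi(T'+L,T')\|\le\ex^{(s_*+\eta)L}
\]
for all $\xi\in[0,k]$ and all windows. Otherwise a sequence of counterexamples with $\eps,\mu\to0$ would have a subsequence on which $\xi$ converges and (\ref{scale}) holds, contradicting Lemma~\ref{l:conv} and (\ref{schur}). Over shorter intervals $S_\xi$ and its inverse are bounded by $\ex^{CL}$. Multiplying over windows gives $\|S_\xi(T,T')\|\le C\ex^{(s_*+\eta)(T-T')}$.

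For the lower bound, note that $\|S_\xi\|\ge1$, since modes with $h_Q\to0$ evolve freely in the limit. So suppose that $s_*>0$. Choose a block, of order $r$ and lying over $\xi+k\mathbb Z$, and $\lambda\ne0$ with $s_\cB(\lambda)>\max(0,s_*-\eta)$. Take any $\kd=\lambda\eps^{2/r}(1+o(1))$, so that (\ref{scale}) holds.

Let $s$ be the largest real part of an eigenvalue of the corresponding $i\sL$. Split $\zeta=\zeta_++\zeta_-$ spectrally, where $\zeta_+$ belongs to the eigenvalues with real part $s$. Only finitely many blocks have more than one mode, so $\zeta_+$ involves finitely many modes, and the other real parts are bounded away from $s$. Choose $s_1>s_*-\eta$ in this gap, and then a new $L$ so large that
\[
\|\ex^{i\sL L}\zeta_+\|\ge2\ex^{s_1L}\|\zeta_+\|,\qquad \|\ex^{i\sL L}\zeta_-\|\le\tfrac12\ex^{s_1L}\|\zeta_-\| .
\]
At the end of each window a new character is chosen in (\ref{frame}). By Lemma~\ref{l:base} it differs from $\tilde\chi$ by $o(1)$ on the waves that are present. These either generate $G$ or are part of a basis, and in the latter case we leave the character unchanged on the rest of the basis. Thus, by Lemma~\ref{l:conv}, each window maps $\zeta$ by $\ex^{i\sL L}+o(1)$, uniformly over all windows.

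For small $\eps$ and $\mu$, these maps preserve the cone $\|\zeta_-\|\le\|\zeta_+\|$, and within it they multiply $\|\zeta_+\|$ by at least $\ex^{s_1L}$. A non-zero solution $z^{\rm lin}$ starting in the cone therefore satisfies
\begin{equation}
\|z^{\rm lin}(T')\|\le C\ex^{-(s_*-\eta)(T-T')}\|z^{\rm lin}(T)\|,\qquad
\|z^{\rm lin}(T)\|\le C\|z^{\rm lin}(T)\|_2 \label{mode}
\end{equation}
for $0\le T'\le T\le T_0$. We have proved the following.

\begin{theorem}\label{t:rate}
Assume (H), fix a plane wave, and define $s_*$ by (\ref{sstar}). For every $\eta>0$ there are $\eps_0,\mu,C>0$ such that, for $\eps<\eps_0$ and every $\mu$-background on $[0,T_0]$,
\[
C^{-1}\ex^{(s_*-\eta)(T-T')}\le\sup_\xi\|S_\xi(T,T')\|\le C\ex^{(s_*+\eta)(T-T')},\qquad 0\le T'\le T\le T_0,
\]
in either norm. The constants do not depend on $T_0$.
\end{theorem}

\section{Modulational instability of four-wave solutions}\label{s:mod}

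Modulational instabilities are those of the cluster $\cK$. Let $\smod$ be the part of (\ref{sstar}) which comes from its blocks. The block of order one, with $\kd\sim\eps^2$, is the linearisation of the non-dispersive envelope equations of \cite{GGK}. The blocks of order two, with $\kd\sim\eps$, are the linearisations of their non-locally coupled NLS equations, for $v_1\ne v_2$ and for $v_1=v_2$. Lemma~\ref{l:conv} thus justifies these linear models. In this section we assume $v_1\ne v_2$ and $\omega_1''\ne0$. Then the blocks of order two are the pairs $\{K_l,-K_l\}$, and those of order three are single modes.

\subsection{The long lengthscale}

If the wave $l$ is present, then $W_{2K_l}=A_l^2/2$. By (\ref{Om}), its matrix (\ref{L}) is, up to a real multiple of the identity and a diagonal similarity,
\begin{equation}
\begin{pmatrix}\Delta_l&\rho_lA_l^2/2\\-\rho_lA_l^{*2}/2&-\Delta_l\end{pmatrix},\qquad
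\Delta_l=\frac{\rho_lI_l}{2}-\frac{\rho_l\Phi}{I_l}-\frac{\omega_l''\lambda^2}{2}. \label{nls}
\end{equation}
The growth rate is $(\rho_l^2I_l^2/4-\Delta_l^2)^{1/2}$ when this is real, as in \cite{GGK}. For $\omega_l''>0$ the block is stable for all $\lambda$ if and only if $\Phi\ge I_l^2$. For $\omega_l''<0$ the condition is $\Phi\le0$.

Suppose that all four waves are present and all four blocks are stable. Since $\omega_2''>0$, we have $\Phi\ge I_c^2>0$. This forces $\omega_1''>0$, and then $\Phi\ge I_l^2$ for every $l$. But $\Phi^4=\prod_lI_l^2$, so all four inequalities are equalities. Stability on this lengthscale is therefore equivalent to
\begin{equation}
I_a=I_b=I_c=I_d=I,\qquad\Phi=I^2,\qquad\omega_1''>0 . \label{equi}
\end{equation}

\subsection{The super-long lengthscale}

The block of order one is the linearisation of (\ref{amp}), with $d/dT$ replaced by $d/dT+i\lambda v_l$ for the modes $\pm K_l$. Here $(v_a,v_b,v_c,v_d)=(v_1,-v_1,v_2,-v_2)$. Multiply the amplitudes of $\pm K_l$ by $1+\psi_l\pm i\vartheta_l$, with $\psi_l,\vartheta_l\propto\ex^{-i\nu T}$. Put $d_l=\nu-\lambda v_l$, $(m_a,m_b,m_c,m_d)=(1,-1,-1,1)$ and $\Theta=\sum m_l\vartheta_l$. The variation of $\Phi$ is $\Phi(\sum\psi_l+i\Theta)$, and we obtain
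\[
-id_l\psi_l=\frac{m_l\rho_l\Phi}{I_l}\,\Theta,\qquad
-id_l\vartheta_l=\frac{\rho_l}{I_l}\sum_{l'}H_{ll'}\psi_{l'},\qquad
H_{ll'}=2I_lI_{l'}+\Phi-\delta_{ll'}(I_l^2+2\Phi).
\]
Elimination gives $\Theta=-\Phi\,(b\cdot Hb)\,\Theta$, where $b_l=m_l\rho_l/(I_ld_l)$. The coupling through $\Theta$ has rank one, so the characteristic equation is
\begin{equation}
\prod_ld_l^2\,\bigg\{1+2\Phi\Big(\sum_l\frac{m_l\rho_l}{d_l}\Big)^2+\Phi^2\Big(\sum_l\frac{m_l\rho_l}{I_ld_l}\Big)^2
-\Phi\sum_l\frac{\rho_l^2}{d_l^2}\Big(1+\frac{2\Phi}{I_l^2}\Big)\bigg\}=0 . \label{octic}
\end{equation}
This is the eighth-order dispersion relation left unevaluated in \cite{GGK}, without the dispersive terms, which are negligible on this scale.

Under (\ref{equi}), put $Z_j=\nu^2-\lambda^2v_j^2$ and $\beta_j=\sqrt6\,\rho_jI$. Then (\ref{octic}) becomes
\[
Z_1Z_2\big[(Z_1-\beta_1^2)(Z_2-\beta_2^2)-\beta_1^2\beta_2^2-4\beta_1\beta_2v_1v_2\lambda^2\big]=0 .
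\]
The bracket is a quadratic in $\nu^2$. Its roots are real, their sum is positive, and their product is
\[
\lambda^2\big(\lambda^2v_1^2v_2^2+\beta_1^2v_2^2+\beta_2^2v_1^2-4\beta_1\beta_2v_1v_2\big).
\]
All the roots $\nu$ are real exactly when this product is non-negative. Requiring this for every $\lambda$ completes the classification.

\begin{theorem}\label{t:mod}
Assume (H), $v_1\ne v_2$ and $\omega_1''\ne0$. A plane wave with all four waves present has $\smod=0$ if and only if (\ref{equi}) holds and
\[
\frac{\rho_1v_2}{\rho_2v_1}\notin\big(2-\sqrt3,\ 2+\sqrt3\big).
\]
\end{theorem}

In particular, under these assumptions the exchange solution (\ref{exch}) is modulationally unstable whenever $(c^2-1)k^2\ne1+\delta^2$, since then $I_a\ne I_c$. The stable case does occur for an open set of parameters. For $c>1$ and large $k$ we have $\omega_1''\sim\delta^2/k^3>0$, and the ratio in Theorem~\ref{t:mod} tends to $c^2\delta^2$, which may be any positive number.

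\section{Short-wavelength instability of plane waves}\label{s:short}

\subsection{Resonant pairs}

The other clusters lie at a finite distance from the carriers, and so are absent from the envelope models. Suppose that $\{P,Q\}$ is a cluster, with group velocities $v_P\ne v_Q$. The eigenvalues of (\ref{L}) have the form of a real number plus
\begin{equation}
\pm\Big(\tfrac14\big[(\rho_P-\rho_Q)W_0-\Omega(P-Q)-\lambda(v_P-v_Q)\big]^2+\rho_P\rho_Q|W_{P-Q}|^2\Big)^{1/2}. \label{pair}
\end{equation}
There is no growth unless the frequencies have opposite signs. In that case the maximal rate is
\begin{equation}
s_{PQ}=|\rho_P\rho_Q|^{1/2}\,|W_{P-Q}| . \label{spair}
\end{equation}
This is the classical form of a quartet instability \cite{Ph,Z}. To use it, we must know that the pair is not part of a larger cluster.

\subsection{Generic parameters}\label{s:generic}

Call $(c,\delta,k)$ \emph{generic} if (H) holds, $v_1\ne v_2$, $\omega_1''\ne0$, the two modes at the origin form a cluster, and every other cluster except $\cK$ is a single mode or a pair with different group velocities. We show that almost every triple is generic. The functions $v_1-v_2$ and $\omega_1''$ are analytic in $k$ and not identically zero, so they vanish only on a null set.

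For the other conditions, measure $p$ in units of $k$ and $\omega$ in units of $\omega_1$. Put $X=p^2$, $Y=\omega^2$ and $\tau=\omega_2/\omega_1$. Then (\ref{disp}) becomes
\begin{equation}
(Y-1)(Y-\tau^2)+(X-1)(\tau^2+\alpha X+\beta Y)=0,\qquad
\alpha=\frac{c^2k^4}{\omega_1^4},\quad\beta=-\frac{(1+c^2)k^2}{\omega_1^2}. \label{net}
\end{equation}
The analytic map $(c,\delta,k)\mapsto(\tau,\alpha,\beta)$ is at most two-to-one. Indeed, $\beta^2/\alpha=(c+1/c)^2$ leaves two choices of $c$. Given $c$, we recover $k/\omega_1$ from $\beta$, then $\delta$ from the squared slope $(1+c^2\delta^2)/(1+\delta^2)$ of $\Gamma$ at the origin, and then $\omega_1$ from $\omega_2(0)^2=1+\delta^2$. So the Jacobian vanishes only on a null set, and preimages of null sets are null. By Fubini's theorem it suffices to fix an irrational $\tau$ and discard a null set of $(\alpha,\beta)$. In the scaled variables, $\cK$ and $G$ are now fixed.

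The points of $\Gamma$ with $X=1$ are the carriers. A point with $X\ne1$ lies on $\Gamma$ if and only if
\begin{equation}
\alpha X+\beta Y=R(X,Y),\qquad R=-\tau^2-\frac{(Y-1)(Y-\tau^2)}{X-1}. \label{line}
\end{equation}

\emph{Fixed points.} For a given point other than the origin, (\ref{line}) is a line in the $(\alpha,\beta)$ plane. Discarding countably many lines, we may suppose that $\Gamma$ meets $\frac12G$ only in $\cK$ and the origin. This gives (H). Links change $p$ by an even integer, so $\cK$ and the origin form separate clusters.

\emph{Pairs.} Let $P=(p,\omega)$ and $Q=P-\Pi$ be distinct linked modes in another cluster. Suppose first that their vectors $(X,Y)$ are parallel. They are then equal, since a line through the origin meets the hyperbola in at most one further point. We cannot have $Q=-P$, since $P\notin\frac12G$. Nor can we have $p_Q=-p\ne0$, since then $X=1$. So $Q=(p,-\omega)$ with $p\ne0$, and the group velocities are opposite and non-zero.

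If instead the vectors are independent, the two equations (\ref{line}) give $(\alpha,\beta)=\Psi_\Pi(P)$, where $\Psi_\Pi$ is a smooth map on an open subset of the plane. By Sard's theorem we may discard its critical values. Differentiate the two equations with respect to $P$, with $(\alpha,\beta)=\Psi_\Pi(P)$. At a regular point this shows that the normals to $\Gamma$ at $P$ and $Q$ are independent, so again $v_P\ne v_Q$.

\emph{Larger clusters.} A cluster with three or more modes contains distinct points $P$, $P-\Pi$, $P-\Pi'$, with $\Pi,\Pi'\in\cK+\cK$. At most one of the last two is $(p,-\omega)$, so we may suppose that $(\alpha,\beta)=\Psi_\Pi(P)$. The three equations (\ref{line}) are consistent only if
\[
D(P)=\det(X_i,Y_i,R_i)_{i=1,2,3}=0 .
\]
We claim that this rational function of $P$ is not identically zero. If the three wavenumbers are equal, $D$ is $-X/(X-1)$ times the Vandermonde determinant of the $Y_i$, and the claim follows. Otherwise one wavenumber, say $p_1$, is strictly the smallest or strictly the largest. By reflection take it to be the smallest. On the line $p_1=1$ we have $p_2,p_3\ge3$, so only $R_1$ is singular, and $D$ has residue proportional to
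\[
(Y_1-1)(Y_1-\tau^2)(X_2Y_3-X_3Y_2).
\]
Here $X_2,X_3$ are constants and each $Y_i$ is the square of a translate of $\omega$. The residue thus vanishes for all $\omega$ only if the second and third points coincide, which proves the claim. The zero set of $D$ is therefore null, and so is its image under $\Psi_\Pi$. Discarding these finitely many images completes the argument.

\subsection{Instability analysis}

Let the parameters be generic. Take any plane wave, and let $l$ be a wave of largest intensity. There are three cases.
\begin{enumerate}
\item Suppose that $\omega_l''>0$ and $\Phi\le I_l^2/2$. Then $\Delta_l=0$ in (\ref{nls}) for some real $\lambda$, so $s_*\ge\frac12\rho_lI_l$.

\item Suppose that $\omega_l''>0$ and $\Phi>I_l^2/2$. Then $|A_cA_d|=\Phi/|A_aA_b|>I_l/2$. There is a unique $p_*>k$ with $\omega_1(p_*)=\omega_2(k)$. The modes $(p_*,\pm\omega_2(k))$ differ by $K_c+K_d$, so they form a cluster. Since $W_{K_c+K_d}=A_cA_d$, formula (\ref{spair}) gives $s_*\ge\frac12\rho_1(p_*)I_l$.

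\item Suppose that $\omega_l''<0$. By reflection we may take $l=a$. The function $\omega_1(k+\kd)+\omega_1(k-\kd)-2\omega_1(k)$ is negative for small $\kd>0$ and tends to $+\infty$, so it has a positive zero $\kd_*$. The modes
\[
P=\big(k+\kd_*,\ \omega_1(k+\kd_*)\big),\qquad Q=\big(\kd_*-k,\ -\omega_1(k-\kd_*)\big)
\]
differ by $2K_a$. As $P$ is neither a carrier nor at the origin, the same is true of $Q$, and they form a cluster. Hence $s_*\ge\frac12\big(\rho_1(k+\kd_*)\rho_1(k-\kd_*)\big)^{1/2}I_l$.
\end{enumerate}
In each case the coefficient of $I_l$ is positive and depends only on $(c,\delta,k)$. Taking the least of these coefficients gives the main result.

\begin{theorem}\label{t:all}
For almost every $(c,\delta,k)$ there is $\kappa>0$ such that every plane wave, whether it consists of one, two or four waves, has
\[
s_*=\max\Big\{\smod,\ \max_{P,Q}\,|\rho_P\rho_Q|^{1/2}|W_{P-Q}|\Big\}\ \ge\ \kappa\max_l|A_l|^2 .
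\]
The inner maximum is over the finitely many linked pairs outside $\cK$ with $\omega_P>0>\omega_Q$, and $\smod$ is the growth rate of the carrier cluster.
\end{theorem}

The modulationally stable waves of Theorem~\ref{t:mod} fall under case 2. For them the envelope models predict stability, whereas (\ref{sg}) is unstable on the very timescale those models describe.

The envelope models can also underestimate the growth rate of two-wave solutions by an arbitrarily large factor. Let only the waves $a$ and $c$ be present, with fixed amplitudes. The energy exchange has frequency $\omega_2-\omega_1$, and it excites the pair $(p,\pm\omega_2(p))$ with $2\omega_2(p)=\omega_2-\omega_1$, at the rate $\rho_2(p)|A_aA_c|$. Let $k\to\infty$ through generic parameters, with $\delta\to\delta_0$ and $(c-1)k\to2\gamma$, where $\gamma>(1+\delta_0^2)^{1/2}$. Then $\omega_2-\omega_1\to2\gamma$, so this pair exists, and $\rho_2(p)\to(1+\delta_0^2)/2\gamma$. On the other hand, $\smod$ is at most the norm of the matrix $(\rho_KW_{K-K'})$, which is $O(1/k)$.

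\subsection{The unexplained tongue of instability}

In Section 6.3 of \cite{GGK}, the solution (\ref{exch}) was simulated at $c=2/3$, $\delta=3/4$, $k=3/2$. The dominant instability had $\kd=15/34$ at $U=0.3$, and $\kd=3/7$ at $U=0.4$. These parameters have $v_1=v_2$ and so are not generic, but Theorem~\ref{t:rate} needs only (H). The decimals below are rounded values of the explicit formulae above.

Here $\omega_{1,2}=(\sqrt{149}\mp\sqrt5)/8=1.246,\ 1.805$, and their ratio is irrational. Sums of three carriers have frequencies of modulus
\[
0.687,\quad1.246,\quad1.805,\quad2.364,\quad3.739,\quad4.298,\quad4.857,\quad5.416,
\]
whereas $\omega_{1,2}(3k)=3.154,\ 4.568$. So (H) holds.

Consider the combination resonance
\begin{equation}
2\omega_2(p_0)=\omega_1(k)+\omega_2(k), \label{comb}
\end{equation}
which links $P,Q=(p_0,\pm\sqrt{149}/8)$. By (\ref{disp}), $p_0^2$ is the smaller root of $(\frac{113}{64}-p^2)(\frac{765}{256}-p^2)=\frac{81}{64}$, so $p_0=1.0472$. A mode linked to $P$ or $Q$ has wavenumber $p_0$ or $p_0\pm3$, and a frequency of modulus $0.967$, $1.526$, $2.085$, $4.018$, $4.577$ or $5.136$. But
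\[
\omega_1(p_0)=0.905,\qquad\omega_{1,2}(p_0-3)=1.552,\ 2.159,\qquad\omega_{1,2}(p_0+3)=2.866,\ 4.124 .
\]
Hence $\{P,Q\}$ is a cluster. From (\ref{g}), (\ref{Om}) and (\ref{exch}),
\begin{gather*}
A_a=-0.08108,\quad A_c=0.33108,\quad W_{P-Q}=2A_aA_c=-0.05369,\quad W_0=0.23238,\\
\rho_P=-\rho_Q=0.49203,\quad v_P=-v_Q=0.51735,\quad\Omega(P-Q)=\Omega_a+\Omega_d=0.09887 .
\end{gather*}
By Lemma~\ref{l:conv} and (\ref{pair}), there is an instability whose band of wavenumbers and peak growth rate in $t$ are, to leading order,
\begin{equation}
|p-1.0472-0.1255\,U^2|<0.0511\,U^2,\qquad s_{PQ}U^2=0.0264\,U^2 . \label{band}
\end{equation}
This exceeds the Benjamin--Feir rate $\frac12\rho_2I_cU^2=0.0203\,U^2$ of the strongest wave.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$U$ & $k-\kd$ in \cite{GGK} & band (\ref{band}) & growth rate in \cite{GGK} & peak rate (\ref{band})\\
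\hline
0.3 & 1.0588 & $(1.054,\,1.063)$ & 0.00256 & 0.00238\\
0.4 & 1.0714 & $(1.059,\,1.075)$ & 0.00483 & 0.00423\\
\hline
\end{tabular}
\caption{The values reported in \cite{GGK}, and the resonance (\ref{comb}).}\label{tab}
\end{table}

As Table~\ref{tab} shows, both reported lower sidebands lie in the predicted bands. The reported rates exceed the peak rates by the relative amounts $0.85\,U^2$ and $0.89\,U^2$, which is consistent with a correction at the next order. Dividing them by $U^2$ and extrapolating linearly in $U^2$ to $U=0$ gives $0.0262$, against the predicted $0.0264$. The theory is asymptotic, so this comparison at finite $U$ is not a proof, but it is strong evidence that (\ref{comb}) is the instability seen in \cite{GGK}.

\section{Growth of the instability to finite amplitude}\label{s:nl}

Suppose that $s_*>0$, and let $0<\eta<s_*/3$. Let $y$ be a background as in Theorem~\ref{t:rate}, and let $y+z$ be a real solution whose period is any multiple of $2\pi/k$. Since $N''(\varphi)=\sin\varphi=O(\eps)$, the terms of (\ref{y}) which are nonlinear in $z$ have norm at most $C\|z\|^2$ while $\|z\|\le1$. With $S$ the full linearised flow, Theorem~\ref{t:rate} gives
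\begin{equation}
\|z(T)-S(T,0)z(0)\|\le C\int_0^T\ex^{(s_*+\eta)(T-T')}\|z(T')\|^2\,dT' , \label{duh}
\end{equation}
where $C$ does not depend on the period. If $\|z(0)\|=\sigma$, a continuity argument in (\ref{duh}) yields $\|z(T)\|\le C\sigma\ex^{(s_*+\eta)T}$ for as long as $\sigma\ex^{(s_*+\eta)T}$ is below a fixed small constant.

For the converse, choose $\kd$ in Section~\ref{s:rate} so that $(\xi+\kd)/k$ is rational and not in $\frac12\mathbb Z$. Add to $z^{\rm lin}$ its conjugate solution, which occupies a disjoint set of wavenumbers, and normalise so that $\|z^{\rm lin}(0)\|=1$. The result is real and periodic, satisfies (\ref{mode}), and has no component at the wavenumbers $k\mathbb Z$. Take $z(0)=\sigma z^{\rm lin}(0)$, and put $m(T)=\sigma\|z^{\rm lin}(T)\|$. While $\|z\|\le2m\le1$, (\ref{mode}) and (\ref{duh}) give
\[
\|z(T)-\sigma z^{\rm lin}(T)\|\le Cm(T)^2\int_0^T\ex^{-(s_*-3\eta)(T-T')}dT'\le C_1m(T)^2 .
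\]
By continuity this holds until $m$ first reaches a small constant $\theta_1<\min(\frac12,1/C_1)$. By (\ref{mode}), that happens no later than
\begin{equation}
T_\sigma=\frac{\log(C/\sigma)}{s_*-\eta}, \label{Ts}
\end{equation}
provided $T_\sigma\le T_0$. At that moment the part of $y+z$ outside $k\mathbb Z$ has $\|\cdot\|_2$-norm at least $\theta_1/C-C_1\theta_1^2$, which is positive if $\theta_1$ is small. Let $\hat E$ be the quadratic energy of this part, and $E=O(\eps^2)$ the total mean energy. We have proved the following.

\begin{theorem}\label{t:nl}
Assume (H) and $s_*>0$, and let $0<\eta<s_*/3$. There are $\eps_0,\mu,\theta,C>0$ such that the following hold for every $\eps<\eps_0$, every $\mu$-background on $[0,T_0]$, and every $\sigma\in(0,\theta)$.
\begin{enumerate}
\item If $T_\sigma\le T_0$, some periodic disturbance of norm $\sigma$ leads to $\hat E\ge\theta E$ at a time $t\le T_\sigma/\eps^2$. Its period does not depend on $\sigma$.
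\item Every disturbance of norm $\sigma$ whose period is a multiple of $2\pi/k$ satisfies $\|z(T)\|\le C\sigma\ex^{(s_*+\eta)T}$, for as long as $T\le T_0$ and $\sigma\ex^{(s_*+\eta)T}\le\theta$.
\end{enumerate}
\end{theorem}

For plane-wave initial data, Lemma~\ref{l:base} ensures that $T_\sigma\le T_0$ for all $\sigma$ down to a fixed positive power of $\eps$. For still smaller $\sigma$, either the undisturbed solution itself reaches distance $\mu$ from $\cT$ before the time (\ref{Ts}), or part 1 applies. So at each fixed small amplitude, there are solutions starting arbitrarily close to the plane wave which leave a fixed neighbourhood of all its phase shifts. By Theorem~\ref{t:all}, this holds for every plane wave and almost all parameters.

\section{Conclusion}\label{s:conclu}

We have found the leading-order maximal growth rate of disturbances to small plane waves of the coupled Sine-Gordon equations (\ref{sg}), and have shown that it also governs the nonlinear transfer of energy out of the wavetrain. The linearised envelope models of \cite{GGK} appear as the blocks of one cluster of resonant modes. Within that cluster, and for generic parameters, four waves can stabilise one another only when their amplitudes in $u-w$ are equal. The remaining clusters remove this exception, so that for almost all parameters no plane wave is stable. They can dominate the modulational instability by an arbitrarily large factor, and one of them matches the short-wavelength instability reported in \cite{GGK}.

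The threshold $\eps_0$ has not been estimated, and it need not be uniform near $c=1$ or near non-generic parameters. Our estimates hold for as long as the undisturbed solution stays near the plane wave. We have proved that it does so for times of order $\eps^{-2}\log(1/\eps)$, but we have not constructed four-wave solutions which do so for all time. The recurrence seen in \cite{GGK} after the instability saturates also remains to be analysed.

\end{document}
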